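\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Prop}{\mathsf{Pr}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\IKt}{\mathsf{IKt}2}
\newcommand{\Kt}{\mathsf{Kt}2}
\newcommand{\lIKt}{\ell\IKt}
\newcommand{\lKt}{\ell\Kt}
\newcommand{\mIKt}{\mathsf{m}\ell\IKt}
\newcommand{\cut}{\mathsf{cut}}
\newcommand{\bbox}{\blacksquare}
\newcommand{\bdia}{\blacklozenge}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\stoup}{\,|\,}
\newcommand{\seqar}{\Rightarrow}
\newcommand{\ext}[1]{[\![#1]\!]}
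\newcommand{\low}[1]{\lfloor #1\rfloor}
\newcommand{\upp}[1]{\lceil #1\rceil}
\newcommand{\El}[1]{(\mathrm{E}_{#1})}
\newcommand{\Wi}[1]{(\mathrm{W}_{#1})}

\title[Second-order tense logic via finite contexts]{Completeness and cut-admissibility for\\ second-order (intuitionistic) tense logic\\ via finite contexts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the main theorems of Becker, Das, Marin and Padhiar on second-order tense logic. Over both an intuitionistic and a classical base, the axiomatic system, the relational semantics with full comprehension, and the labelled sequent calculus, with or without cut, determine the same logic.

The proof applies one model construction to two kinds of finite context. Finite forests of formulas give axiomatic completeness, with no translation between proof systems. Finite sequents give cut-free completeness, with no proof search tree. In both cases the classical result follows by passing to the limit of a chain of contexts.
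\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

\emph{Second-order tense logic} has a forward box $\Box$, a backward box $\bbox$ and quantifiers over propositions. Becker, Das, Marin and Padhiar \cite{BDMP26} showed that this language defines both diamonds, even intuitionistically, and that the resulting logic contains Ewald's intuitionistic tense logic \cite{Ewa86}. They presented the intuitionistic logic $\IKt$ and its classical counterpart $\Kt$ in three ways: by axioms, by Henkin-style relational models, and by labelled sequent calculi. Their main theorems are soundness and completeness of the two axiomatisations, and cut-admissibility for the calculi.

There are two difficulties. The first is \emph{impredicativity}: an instance of $\forall X A$ may be larger than $\forall X A$ itself. The second is that a labelled sequent describes many worlds, while a formula is asserted at only one. In \cite[Sections~5 and~6]{BDMP26} the first is handled by building models from failed proof search. Intuitionistically this takes a tree of infinite sequents in an auxiliary multi-succedent calculus. In \cite[Section~7]{BDMP26} the second is handled by simulating each labelled rule axiomatically. This takes a restriction on the shape of derivations, several interpretations of sequents as formulas, and a calculus of formulas with holes, because the interpretation changes when the succedent moves to another label.

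\subsection{Contributions}

We reprove all of these theorems without the search tree and without the simulation. The argument is organised around \emph{semivaluations} on a Kripke frame, which are lower and upper bounds on truth subject to two conditions for each connective. Every semivaluation yields a model (Theorem~\ref{thm:model}), and we apply this twice.
\begin{enumerate}[(i)]
\item \emph{Axiomatic completeness.} A state is a finite forest of formulas, summarised at each node $v$ by one formula $t_v$. Both bounds say that $t_v\to A$ is a theorem. The main modal step is the one-line calculation in Lemma~\ref{lem:transport}.
\item \emph{Cut-free completeness.} A state is a finite sequent. The upper bound says that $v:A$ is provable without cut, and the lower bound says that $v:A$ is a redundant assumption. The conditions on a semivaluation are then immediate from the rules of the calculus.
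\end{enumerate}
The intuitionistic and classical systems are treated together. In the classical case one further lemma, common to (i) and (ii), collapses the frame to a single state. Figure~\ref{fig:plan} shows the implications that we prove.

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=stealth,font=\small]
\node (H) at (-4.6,0.7) {$\IKt\vdash A$};
\node[align=center] (B) at (-4.6,-0.7) {$A$ valid in\\ birelational models};
\node[align=center] (P) at (0,0) {$A$ valid in\\ predicate models};
\node (F) at (4.6,0.7) {$\lIKt\setminus\cut\vdash A$};
\node (L) at (4.6,-0.7) {$\lIKt\vdash A$};
\draw[->] (H) -- (B);
\draw[->] (B) -- (P);
\draw[->,dashed] (P) -- node[above] {(i)} (H);
\draw[->,dashed] (P) -- node[above] {(ii)} (F);
\draw[->] (F) -- (L);
\draw[->] (L) -- (P);
\node (H2) at (-4.6,-2.7) {$\Kt\vdash A$};
\node[align=center] (R2) at (0,-2.7) {$A$ valid in\\ relational models};
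\node (F2) at (4.6,-2.0) {$\lKt\setminus\cut\vdash A$};
\node (L2) at (4.6,-3.4) {$\lKt\vdash A$};
\draw[->] (H2) to[bend right=12] (R2);
\draw[->,dashed] (R2) to[bend right=12] node[above] {(i)} (H2);
\draw[->,dashed] (R2) -- node[above] {(ii)} (F2);
\draw[->] (F2) -- (L2);
\draw[->] (L2) -- (R2);
\end{tikzpicture}
\caption{Solid arrows are inclusions or soundness. Dashed arrows all come from Corollary~\ref{cor:counter}.}
\label{fig:plan}
\end{figure}

\subsection{Related works}

The systems, the semantics and the theorems are those of \cite{BDMP26}, which to our knowledge contains the only previous proof. We use none of its results, and everything needed is proved below.

Our treatment of impredicativity is the standard one. Semivaluations are due to Sch\"utte \cite{Sch60}, and Tait used them to prove the second-order Hauptsatz \cite{Tai66}. Quantifying over all sets that lie between the bounds of some formula is the method of Takahashi \cite{Tak67} and Prawitz \cite{Pra68}. It is akin to Girard's candidates \cite{Gir72}, and it is also the method of \cite{BDMP26}. Reading the bounds directly off cut-free provability is the idea of the algebraic proofs of Maehara \cite{Mae91} and Okada \cite{Oka02}; see also \cite{HL08}. Arai \cite{Ara17} unifies the Takahashi--Prawitz and Maehara proofs through semivaluations in a Boolean algebra, and our Theorem~\ref{thm:model} is a Kripke-style tense analogue of his construction. Kripke models of finite contexts are familiar from normalisation by evaluation \cite{Coq93,AHS96}, and have been used for classical sequents in \cite{ILH10}. The chain in Lemma~\ref{lem:limit} is a generic construction in the manner of Rasiowa and Sikorski \cite{RS50}.

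Reading a labelled tree as a formula is also an established technique \cite{Sim94,CLRT21}, and our $t_v$ is the `left interpretation' of \cite[Section~7]{BDMP26}. What we add is that this interpretation alone defines a canonical model, so that no labelled inference has to be simulated, and that all four completeness statements then reduce to the same short list of conditions.

\subsection{Structure of the paper}

Sections~\ref{sec:axioms}--\ref{sec:calculi} recall the axioms, models and calculi, state Main Theorems~\ref{main:axiomatic} and~\ref{main:hauptsatz}, and check soundness. Section~\ref{sec:semival} constructs models from semivaluations. Sections~\ref{sec:forests} and~\ref{sec:sequents} carry out (i) and (ii), independently of each other.

\section{The logics: syntax and axioms}\label{sec:axioms}

Let $\Prop$ and $\Var$ be disjoint countably infinite sets of \textbf{propositional symbols} $P$ and \textbf{variables} $X$. \textbf{Formulas}, taken up to renaming of bound variables, are generated by
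\[
A,B,C \quad::=\quad P \ \mid\ X \ \mid\ A\to B \ \mid\ \Box A \ \mid\ \bbox A \ \mid\ \forall X A .
\]
A formula is \textbf{closed} if it has no free variables; it may contain propositional symbols. As in \cite{BDMP26}, the formulas in proofs are closed. Implication associates to the right. With $X$ not free in $A$ or $B$, we abbreviate:
\[
\begin{array}{r@{\ :=\ }l@{\qquad}r@{\ :=\ }l}
\bot & \forall X X & A\land B & \forall X((A\to B\to X)\to X)\\
\lnot A & A\to\bot & \Diamond A & \forall X(\Box(A\to\bbox X)\to X)\\
\top & \lnot\bot & \bdia A & \forall X(\bbox(A\to\Box X)\to X)
\end{array}
\]

\begin{definition}[Axiomatic systems]
The axioms of $\IKt$ are the closed instances of
\[
\begin{array}{l@{\qquad}l}
A\to B\to A & (A\to B\to C)\to(A\to B)\to A\to C\\
\forall X A\to A[C/X] & \forall X(A\to B)\to\forall X A\to\forall X B\\
A\to\forall X A\quad(X\text{ not free in }A) & \\[4pt]
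\Box(A\to B)\to\Box A\to\Box B & \bbox(A\to B)\to\bbox A\to\bbox B\\
\Box(A\to B)\to\Diamond A\to\Diamond B & \bbox(A\to B)\to\bdia A\to\bdia B\\
\Diamond\bbox A\to A & \bdia\Box A\to A\\
A\to\bbox\Diamond A & A\to\Box\bdia A
\end{array}
\]
Its rules are modus ponens, necessitation (from $A$ infer $\Box A$ and $\bbox A$), and generalisation (from $A[P/X]$ infer $\forall X A$, if $P$ does not occur in $A$). The system $\Kt$ has the additional axiom $\lnot\lnot A\to A$.
\end{definition}

All our definitions are invariant under exchanging white and black modalities and reversing accessibility. We call this \textbf{symmetry}.

In either system, write $A\preceq B$ if $A\to B$ is a theorem, and $A\equiv B$ if $A\preceq B\preceq A$. We freely use the intuitionistic laws of $\to,\land,\top,\bot$. All four modalities are monotone for $\preceq$, by necessitation and the distribution axioms.

\begin{lemma}\label{lem:derived}
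In both $\IKt$ and $\Kt$:
\begin{enumerate}
\item $\bdia A\land\bbox B\preceq\bdia(A\land B)$.
\item If $B\preceq A[P/X]$ and $P$ occurs in neither $A$ nor $B$, then $B\preceq\forall X A$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), $\bbox B\preceq\bbox(A\to A\land B)\preceq\bdia A\to\bdia(A\land B)$. For (2), generalisation gives $\forall X(B\to A)$, so $B\preceq\forall X B\preceq\forall X A$.
\end{proof}

\section{Model theory: frames and comprehension}\label{sec:models}

\subsection{Three kinds of model}

A \textbf{birelational frame} is a poset $(W,\leq)$ with a relation $R$ such that:
\begin{itemize}
\item if $xRy$ and $x\leq x'$, then $x'Ry'$ for some $y'\geq y$;
\item if $xRy$ and $y\leq y'$, then $x'Ry'$ for some $x'\geq x$.
\end{itemize}
An \textbf{upset} is an upwards closed subset of $W$. For upsets $U,V$ we have upsets
\[
\begin{array}{r@{\ :=\ }l}
U\to V & \{x : \text{for all } y\geq x,\ y\in U \text{ implies } y\in V\},\\
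\Box V & \{x : \text{for all } y\geq x \text{ and all } z,\ yRz \text{ implies } z\in V\},\\
\bbox V & \{x : \text{for all } y\geq x \text{ and all } z,\ zRy \text{ implies } z\in V\}.
\end{array}
\]

\begin{definition}[Models]
Let $\W$ be a family of upsets. A \textbf{valuation} is a map $\rho:\Prop\cup\Var\to\W$. It extends to an upset $\ext{A}_\rho$ for every formula $A$, using the operations above for $\to,\Box,\bbox$ and
\[
\ext{\forall X A}_\rho:=\bigcap_{V\in\W}\ext{A}_{\rho[X\mapsto V]}.
\]
The family $\W$ is \textbf{comprehensive} if $\ext{A}_\rho\in\W$ for all $A$ and $\rho$. A \textbf{birelational model} is a frame with a comprehensive family and a valuation $\rho$. A closed formula $A$ is \textbf{valid} in it if $\ext{A}_\rho=W$.
\end{definition}

This is the semantics of \cite[Section~3]{BDMP26}, with valuations in place of names for the members of $\W$. The clause for $\forall$ given there also ranges over $\leq$-successors, which changes nothing for upsets. If $\W$ is comprehensive, then induction on $A$ gives
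\begin{equation}\label{eq:subst}
\ext{A[C/X]}_\rho=\ext{A}_{\rho[X\mapsto\ext{C}_\rho]},
\qquad\text{and hence}\qquad
\ext{\forall X A}_\rho\subseteq\ext{A[C/X]}_\rho .
\end{equation}

\begin{definition}[Predicate and relational models]
A \textbf{predicate frame} consists of a poset $\Omega$ of \textbf{states}, a set $W$ of \textbf{worlds}, and relations $R^a$ on $W$ for $a\in\Omega$, with $R^a\subseteq R^b$ whenever $a\leq b$. We regard it as the birelational frame on $\Omega\times W$ with
\[
(a,v)\leq(b,v)\ \text{ for } a\leq b,\qquad\qquad (a,v)R(a,w)\ \text{ for } vR^aw .
\]
The two frame conditions hold because $R^a$ grows with $a$. A \textbf{predicate model} is a model on such a frame. A \textbf{relational model} is a predicate model with just one state.
\end{definition}

\begin{maintheorem}[Soundness and completeness]\label{main:axiomatic}
Let $A$ be closed.
\begin{enumerate}
\item $\IKt\vdash A$ iff $A$ is valid in all birelational models, iff $A$ is valid in all predicate models.
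\item $\Kt\vdash A$ iff $A$ is valid in all relational models.
\end{enumerate}
\end{maintheorem}

\subsection{Soundness of the axioms}

Completeness is proved in Section~\ref{sec:forests}. The other direction is a direct check.

\begin{proposition}\label{prop:ax-sound}
The theorems of $\IKt$ are valid in all birelational models, and those of $\Kt$ in all relational models.
\end{proposition}
\begin{proof}
Fix a frame and a comprehensive $\W$. We show by induction on proofs that theorems hold everywhere under every valuation. The axiom $\forall X A\to A[C/X]$ is \eqref{eq:subst}, and generalisation is sound because the value of $P$ ranges over $\W$. The other implication, quantifier and box axioms, modus ponens and necessitation are immediate from the clauses. By symmetry three diamond axioms remain. Omitting $\rho$, we have
\[
\ext{\Diamond A}=\bigcap_{V\in\W}\big(\Box(\ext{A}\to\bbox V)\to V\big).
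\]
\begin{itemize}
\item $\Box(A\to B)\to\Diamond A\to\Diamond B$. Above a point of $\ext{\Box(A\to B)}$, every point of $\Box(\ext{B}\to\bbox V)$ lies in $\Box(\ext{A}\to\bbox V)$. So there $\Diamond A$ implies $\Diamond B$.
\item $\Diamond\bbox A\to A$. Take $V=\ext{A}$, and note that $\Box(\bbox V\to\bbox V)$ contains every point.
\item $A\to\bbox\Diamond A$. As $\ext{A}$ is an upset, it suffices to show that $xRy$ and $y\in\ext{A}$ imply $x\in\ext{\Diamond A}$. Let $x\leq x'\in\Box(\ext{A}\to\bbox V)$, and choose $y'\geq y$ with $x'Ry'$. Then $y'\in\ext{A}$, so $y'\in\bbox V$, so $x'\in V$.
\end{itemize}
Finally, in a relational model a point satisfying $\lnot\lnot A$ satisfies $A$ or $\bot$, and $\ext{\bot}\subseteq\ext{A}$ by \eqref{eq:subst}.
\end{proof}

\section{Proof theory: labelled calculi}\label{sec:calculi}

Fix a countably infinite set of \textbf{labels} $u,v,w,x$. A \textbf{sequent} $\RR\stoup\Gamma\seqar\Delta$ consists of a finite set $\RR$ of \textbf{relational atoms} $vRw$ and finite multisets $\Gamma,\Delta$ of \textbf{labelled formulas} $v:A$.

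\begin{figure}[t]
\small
\[
\dfrac{}{\RR\stoup v:A\seqar v:A}\ \mathsf{id}
\qquad
\dfrac{\RR\stoup\Gamma\seqar\Delta,v:A\qquad\RR\stoup\Gamma',v:A\seqar\Delta'}{\RR\stoup\Gamma,\Gamma'\seqar\Delta,\Delta'}\ \cut
\]
\smallskip
\[
\begin{array}{cc}
\dfrac{\RR\stoup\Gamma\seqar\Delta,v:A\qquad\RR\stoup\Gamma',v:B\seqar\Delta'}{\RR\stoup\Gamma,\Gamma',v:A\to B\seqar\Delta,\Delta'}\ {\to_l}
&
\dfrac{\RR\stoup\Gamma,v:A\seqar\Delta,v:B}{\RR\stoup\Gamma\seqar\Delta,v:A\to B}\ {\to_r}
\\[14pt]
\dfrac{\RR\stoup\Gamma,v:A[C/X]\seqar\Delta}{\RR\stoup\Gamma,v:\forall X A\seqar\Delta}\ \forall_l
&
\dfrac{\RR\stoup\Gamma\seqar\Delta,v:A[P/X]}{\RR\stoup\Gamma\seqar\Delta,v:\forall X A}\ \forall_r
\\[14pt]
\dfrac{\RR,vRw\stoup\Gamma,w:A\seqar\Delta}{\RR,vRw\stoup\Gamma,v:\Box A\seqar\Delta}\ \Box_l
&
\dfrac{\RR,vRw\stoup\Gamma\seqar\Delta,w:A}{\RR\stoup\Gamma\seqar\Delta,v:\Box A}\ \Box_r
\\[14pt]
\dfrac{\RR,wRv\stoup\Gamma,w:A\seqar\Delta}{\RR,wRv\stoup\Gamma,v:\bbox A\seqar\Delta}\ \bbox_l
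&
\dfrac{\RR,wRv\stoup\Gamma\seqar\Delta,w:A}{\RR\stoup\Gamma\seqar\Delta,v:\bbox A}\ \bbox_r
\end{array}
\]
\caption{Identity, cut and logical rules. In the right rules, $P$ and $w$ must not occur in the conclusion.}
\label{fig:rules}
\end{figure}

\begin{definition}[Calculi]
The calculus $\lKt$ has the rules of Figure~\ref{fig:rules}, together with weakening and contraction of labelled formulas on both sides. Requiring $\Delta$ to be empty in the right logical rules gives $\mIKt$. Requiring every sequent to have exactly one formula on the right gives $\lIKt$. A calculus proves a formula $A$ if it proves $\cdot\stoup\cdot\seqar v:A$.
\end{definition}

Every $\lIKt$ proof is an $\mIKt$ proof. We include $\mIKt$ only because the result for it comes at no extra cost.

\begin{maintheorem}[Hauptsatz and cut-free completeness]\label{main:hauptsatz}
\leavevmode
\begin{enumerate}
\item Each of $\lIKt$ and $\mIKt$, with or without $\cut$, proves exactly the closed formulas valid in all predicate models.
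\item $\lKt$, with or without $\cut$, proves exactly the closed formulas valid in all relational models.
\end{enumerate}
In particular, in each calculus every provable formula has a cut-free proof.
\end{maintheorem}

Again we check soundness now, and leave completeness to Section~\ref{sec:sequents}. Fix a predicate frame with a comprehensive family. An \textbf{assignment} is a triple $(a,h,\rho)$ of a state, a map from labels to worlds, and a valuation. It satisfies $vRw$ if $h(v)R^ah(w)$, and it satisfies $v:A$ if $(a,h(v))\in\ext{A}_\rho$. It \textbf{falsifies} $\RR\stoup\Gamma\seqar\Delta$ if it satisfies all of $\RR$ and $\Gamma$ and none of $\Delta$.

\begin{proposition}\label{prop:lab-sound}
No assignment falsifies a sequent provable in $\mIKt$. If there is just one state, the same holds for $\lKt$.
\end{proposition}
\begin{proof}
No assignment falsifies $\mathsf{id}$. An assignment that falsifies the conclusion of a cut, a structural rule or a left rule also falsifies a premiss; for $\forall_l$ use \eqref{eq:subst}.

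Suppose $(a,h,\rho)$ falsifies the conclusion of a right logical rule. The semantic clause for the principal formula gives a state $b\geq a$, and a value for the fresh label or symbol if there is one, that witness its failure. The modified assignment still satisfies $\RR$ and $\Gamma$, by upwards closure and freshness. It satisfies none of $\Delta$, because either $\Delta$ is empty or $b=a$. So it falsifies the premiss.
\end{proof}

\section{Countermodels via semivaluations}\label{sec:semival}

This section does not mention any proof system.

\begin{definition}[Semivaluations]
A \textbf{semivaluation} on a predicate frame is a pair of relations $a\rhd v:A$ and $a\Vdash v:A$ between states $a$, worlds $v$ and closed formulas $A$. Both must be \textbf{persistent}, i.e.\ preserved when $a$ increases, and $a\rhd v:A$ must imply $a\Vdash v:A$. We further require the \textbf{elimination} and \textbf{witness} conditions
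\[
\begin{array}{ll}
\El{\to} & \text{if $a\rhd v:A\to B$ and $a\Vdash v:A$, then $a\rhd v:B$;}\\
\El{\Box} & \text{if $a\rhd v:\Box A$ and $vR^aw$, then $a\rhd w:A$;}\\
\El{\forall} & \text{if $a\rhd v:\forall X A$, then $a\rhd v:A[C/X]$ for all closed $C$;}\\[4pt]
\Wi{\to} & \text{if $a\nVdash v:A\to B$, then $b\rhd v:A$ and $b\nVdash v:B$ for some $b\geq a$;}\\
\Wi{\Box} & \text{if $a\nVdash v:\Box A$, then $vR^bw$ and $b\nVdash w:A$ for some $b\geq a$ and $w$;}\\
\Wi{\forall} & \text{if $a\nVdash v:\forall X A$, then $a\nVdash v:A[C/X]$ for some closed $C$;}
\end{array}
\]
and the conditions $\El{\bbox}$ and $\Wi{\bbox}$ obtained by symmetry.
\end{definition}

\subsection{A model between the bounds}

\begin{theorem}[Model existence]\label{thm:model}
For every semivaluation there is a predicate model on the same frame such that, for all closed $A$,
\[
a\rhd v:A\quad\implies\quad(a,v)\in\ext{A}_\rho\quad\implies\quad a\Vdash v:A .
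\]
\end{theorem}
\begin{proof}
Put $\low{C}:=\{(a,v):a\rhd v:C\}$ and $\upp{C}:=\{(a,v):a\Vdash v:C\}$. Say that an upset $V$ \textbf{fits} $C$ if $\low{C}\subseteq V\subseteq\upp{C}$. In particular $\low{C}$ fits $C$. Let $\W$ consist of all upsets that fit some closed formula.

A \textbf{substitution} $\sigma$ maps $\Prop\cup\Var$ to closed formulas, and $A\sigma$ is the result of applying it to the symbols and free variables of $A$. Say that $\rho$ fits $\sigma$ if $\rho(Y)$ fits $\sigma(Y)$ for all $Y\in\Prop\cup\Var$. We prove by induction on $A$, for all $\rho$ and $\sigma$ at once:
\begin{equation}\label{eq:fit}
\text{if $\rho$ fits $\sigma$, then $\ext{A}_\rho$ fits $A\sigma$.}
\end{equation}
For symbols and variables this is the hypothesis.
\begin{itemize}
\item For implication, let $U$ fit $B$ and $V$ fit $C$. Suppose $a\rhd v:B\to C$, $b\geq a$ and $(b,v)\in U$. Then $b\Vdash v:B$, so persistence and $\El{\to}$ give $(b,v)\in\low{C}\subseteq V$. If instead $a\nVdash v:B\to C$, then $\Wi{\to}$ gives $b\geq a$ with $(b,v)\in U\setminus V$. So $U\to V$ fits $B\to C$.

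\item For $\Box$, let $V$ fit $B$. If $a\rhd v:\Box B$, $b\geq a$ and $vR^bw$, then persistence and $\El{\Box}$ give $(b,w)\in V$. If $a\nVdash v:\Box B$, then $\Wi{\Box}$ gives $b\geq a$ and $w$ with $vR^bw$ and $(b,w)\notin V$. So $\Box V$ fits $\Box B$. The case of $\bbox$ is symmetric.

\item For $A=\forall X B$, write $A\sigma=\forall X B'$. The inductive hypothesis for $B$, applied to $\rho[X\mapsto V]$ and $\sigma[X\mapsto C]$, says that
\[
\ext{B}_{\rho[X\mapsto V]}\text{ fits }B'[C/X]\quad\text{whenever $V$ fits $C$.}
\]
Suppose $a\rhd v:\forall X B'$. Each $V\in\W$ fits some $C$, so $\El{\forall}$ gives $(a,v)\in\ext{B}_{\rho[X\mapsto V]}$. If instead $a\nVdash v:\forall X B'$, take $C$ from $\Wi{\forall}$ and $V=\low{C}$. Then $(a,v)\notin\ext{B}_{\rho[X\mapsto V]}$. So $\ext{A}_\rho$ fits $A\sigma$.
\end{itemize}
Every valuation into $\W$ fits some substitution, so \eqref{eq:fit} shows that $\W$ is comprehensive. Now take any $\sigma$ that fixes all propositional symbols, and put $\rho(Y):=\low{\sigma(Y)}$. By \eqref{eq:fit}, $\ext{A}_\rho$ fits $A$ for every closed $A$.
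\end{proof}

\subsection{The classical case: passing to a limit}

A state $a$ \textbf{rejects} $v:A$ if $b\nVdash v:A$ for all $b\geq a$. A semivaluation is \textbf{regular} if, whenever $a\nVdash v:A$, some $b\geq a$ rejects $v:A$.

\begin{lemma}[Limit]\label{lem:limit}
Consider a regular semivaluation with countably many worlds, and a state $a_0$. There is a semivaluation with the same worlds and a single state $*$, such that $*\nVdash v:A$ whenever $a_0$ rejects $v:A$.
\end{lemma}
\begin{proof}
Enumerate as $(v_n:A_n)_{n<\omega}$ all pairs of a world and a non-atomic closed formula. We build a chain $a_0\leq a_1\leq\cdots$. If $a_n\Vdash v_n:A_n$, put $a_{n+1}:=a_n$. Otherwise the witness condition for $A_n$ provides a state $b\geq a_n$ and a pair $w:B$ with $b\nVdash w:B$ (for $\forall$, take $b=a_n$). By regularity, choose $a_{n+1}\geq b$ rejecting $w:B$.

Put $R^*:=\bigcup_nR^{a_n}$. Let $*\rhd v:A$ hold if $a_n\rhd v:A$ for some $n$, and define $*\Vdash v:A$ likewise. Clearly $\rhd$ still implies $\Vdash$. By persistence, $*\nVdash v:A$ whenever some $a_n$ rejects $v:A$.

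The elimination conditions hold at $*$, since their hypotheses hold together at some $a_n$. For the witness conditions, suppose $*\nVdash v_n:A_n$. Then $a_n\nVdash v_n:A_n$, so a witness $w:B$ was chosen and rejected at step $n$, and $*\nVdash w:B$. The accompanying fact about $\rhd$ or $R^b$, if any, persists from $b$ to $*$.
\end{proof}

\begin{corollary}[Countermodels]\label{cor:counter}
Suppose $a\nVdash v:A$ in a semivaluation with countably many worlds. Then $A$ is not valid in some predicate model. If the semivaluation is regular, then $A$ is not valid in some relational model.
\end{corollary}
\begin{proof}
The first claim is Theorem~\ref{thm:model}. For the second, choose $a_0\geq a$ rejecting $v:A$, and apply Lemma~\ref{lem:limit} before Theorem~\ref{thm:model}.
\end{proof}

\section{Completeness via finite forests: the axiomatic systems}\label{sec:forests}

Let $\Lambda$ be $\IKt$ or $\Kt$, and read $\preceq$ and $\equiv$ in $\Lambda$.

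\subsection{Summarising a forest at a label}

A \textbf{forest} is a finite set $G$ of relational atoms and labelled formulas whose atoms, viewed as undirected edges on the set of all labels, form no cycle. Loops, and pairs $vRw,wRv$, count as cycles. The \textbf{component} of $v$ consists of the labels connected to $v$, with the members of $G$ that mention them. We write $G,e$ for $G\cup\{e\}$ and $G-e$ for $G\setminus\{e\}$.

\begin{definition}[Summaries]
By recursion on the number of atoms in $G$, put
\[
t_v(G)\ :=\ \bigwedge_{v:A\,\in\,G}A\ \land\bigwedge_{vRw\,\in\,G}\Diamond\,t_w(G-vRw)\ \land\bigwedge_{wRv\,\in\,G}\bdia\,t_w(G-wRv).
\]
An empty conjunction is $\top$, and the order of conjuncts is immaterial up to $\equiv$. Write $G\Vdash v:A$ if $t_v(G)\preceq A$.
\end{definition}

\begin{lemma}\label{lem:summary}
Let $G$ and $H$ be forests.
\begin{enumerate}
\item $t_v(G)$ depends only on the component of $v$.
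\item If $G\subseteq H$, then $t_v(H)\preceq t_v(G)$.
\item $t_v(G,v:A)\equiv t_v(G)\land A$.
\item If $vRw\in G$ and $G'=G-vRw$, then
\[
t_v(G)\equiv t_v(G')\land\Diamond t_w(G')\qquad\text{and}\qquad t_w(G)\equiv t_w(G')\land\bdia t_v(G').
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Items (1) and (2) follow by induction on the number of atoms, using monotonicity of the diamonds. If an atom $e$ joins $v$ to $x$, then $v$ and $x$ are in different components of $G-e$, as there are no cycles. By (1), the conjunct that $e$ contributes to $t_v(G)$ is therefore unaffected by formulas labelled $v$ and by other atoms that mention $v$. This gives (3) and the first half of (4). The second half is symmetric.
\end{proof}

\begin{lemma}[Transport]\label{lem:transport}
Let $vRw\in G$. If $G\Vdash v:\Box A$, then $G\Vdash w:A$. Symmetrically, if $G\Vdash w:\bbox A$, then $G\Vdash v:A$.
\end{lemma}
\begin{proof}
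Put $D:=t_v(G-vRw)$ and $E:=t_w(G-vRw)$. By Lemma~\ref{lem:summary}(4), Lemma~\ref{lem:derived}(1) and the axioms,
\[
t_w(G)\equiv\bdia D\land E\preceq\bdia D\land\bbox\Diamond E\preceq\bdia(D\land\Diamond E)\equiv\bdia t_v(G)\preceq\bdia\Box A\preceq A.\qedhere
\]
\end{proof}

Call $G$ \textbf{consistent} if $G\nVdash x:\bot$ for every label $x$.

\begin{lemma}\label{lem:consistent}
Let $G$ be consistent, and let $H=G,e$ be a forest, where $e$ mentions $w$. If $H\nVdash w:B$ for some $B$, then $H$ is consistent.
\end{lemma}
\begin{proof}
Suppose $H\Vdash x:\bot$. Then $x$ is in the component of $w$ in $H$, since otherwise $t_x(H)\equiv t_x(G)$. As $\bot\preceq\Box\bot$ and $\bot\preceq\bbox\bot$, Lemma~\ref{lem:transport} carries $\bot$ along the path from $x$ to $w$. So $H\Vdash w:B$, a contradiction.
\end{proof}

\subsection{The canonical semivaluation}

Take as states the consistent forests, ordered by inclusion, and as worlds the labels. Let $vR^Gw$ mean $vRw\in G$.

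\begin{proposition}\label{prop:forest}
Taking $\rhd$ equal to $\Vdash$ gives a semivaluation on this predicate frame. It is regular if $\Lambda=\Kt$.
\end{proposition}
\begin{proof}
Persistence is Lemma~\ref{lem:summary}(2). Conditions $\El{\to}$ and $\El{\forall}$ are immediate, and $\El{\Box}$ and $\El{\bbox}$ are Lemma~\ref{lem:transport}. Now let $G$ be a state. Each forest $H$ below is a state by Lemma~\ref{lem:consistent}.
\begin{itemize}
\item $\Wi{\to}$. If $G\nVdash v:A\to B$, take $H:=G,v:A$. Since $t_v(H)\equiv t_v(G)\land A$, we have $H\Vdash v:A$ and $H\nVdash v:B$.

\item $\Wi{\Box}$. If $G\nVdash v:\Box A$, take $H:=G,vRw$, where $w\neq v$ does not occur in $G$. This is a forest, and $t_w(H)\equiv\bdia t_v(G)$ by Lemma~\ref{lem:summary}(4). So $H\nVdash w:A$, since otherwise $t_v(G)\preceq\Box\bdia t_v(G)\preceq\Box A$. Condition $\Wi{\bbox}$ is symmetric.

\item $\Wi{\forall}$. If $G\nVdash v:\forall X A$, take $P$ occurring in neither $G$ nor $A$. Then $G\nVdash v:A[P/X]$ by Lemma~\ref{lem:derived}(2).

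\item Regularity for $\Kt$. If $G\nVdash v:A$, take $H:=G,v:\lnot A$. Then $H\nVdash v:\bot$, since otherwise $t_v(G)\preceq\lnot\lnot A\preceq A$. Every state $K\supseteq H$ has $K\Vdash v:\lnot A$ and is consistent, so $K\nVdash v:A$. Thus $H$ rejects $v:A$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:axiomatic}]
Soundness is Proposition~\ref{prop:ax-sound}, and predicate models are birelational models. Conversely, suppose $\Lambda\nvdash A$. Since $t_v(\varnothing)=\top$, we have $\varnothing\nVdash v:A$ for every $v$, and in particular $\varnothing$ is consistent. By Proposition~\ref{prop:forest} and Corollary~\ref{cor:counter}, $A$ is not valid in some predicate model, which can be taken to be relational if $\Lambda=\Kt$.
\end{proof}

\section{Completeness via finite sequents: the cut-free calculi}\label{sec:sequents}

Let $\mathsf L$ be $\lIKt\setminus\cut$ or $\lKt\setminus\cut$. Weakening and contraction let us treat $\Gamma$ and $\Delta$ as sets. Adding relational atoms to a sequent also preserves provability in $\mathsf L$: rename the fresh labels of the proof away from the new atoms, and add these atoms throughout.

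A \textbf{context} is a sequent $S=(\RR\stoup\Gamma\seqar\Delta)$, where in the intuitionistic case we require $\Delta=\varnothing$. We write $S,v:A$ and $S,vRw$ for the contexts obtained by adding to $\Gamma$ and to $\RR$, respectively. Put
\[
S\Vdash v:A\quad:\iff\quad\mathsf L\vdash\RR\stoup\Gamma\seqar\Delta,v:A .
\]
Take as states the contexts that are not provable in $\mathsf L$, ordered by componentwise inclusion. Intuitionistically, this means all contexts. In either case, by weakening,
\begin{equation}\label{eq:state}
\text{a context $S$ is a state whenever $S\nVdash v:A$ for some $v:A$.}
\end{equation}
The worlds are the labels, and $vR^Sw$ means $vRw\in\RR$. For the lower bound, put
\[
S\rhd v:A\quad:\iff\quad
\begin{array}[t]{l}
\text{for all states $T\supseteq S$ and all $x:D$,}\\
\text{if $T,v:A\Vdash x:D$ then $T\Vdash x:D$.}
\end{array}
\]
Note that $S\rhd v:A$ holds trivially when $v:A\in\Gamma$.

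\begin{proposition}\label{prop:sequent}
The pair $(\rhd,\Vdash)$ is a semivaluation on this predicate frame. It is regular if $\mathsf L=\lKt\setminus\cut$.
\end{proposition}
\begin{proof}
The relation $\rhd$ is persistent by definition, and $\Vdash$ is persistent by weakening. We have $S,v:A\Vdash v:A$ by $\mathsf{id}$ and weakening, so $S\rhd v:A$ implies $S\Vdash v:A$.

The elimination conditions come from the left rules. Let $T\supseteq S$ be a state.
\begin{itemize}
\item $\El{\to}$. Suppose $S\rhd v:A\to B$ and $S\Vdash v:A$, so that $T\Vdash v:A$. If $T,v:B\Vdash x:D$, then $\to_l$ gives $T,v:A\to B\Vdash x:D$, whence $T\Vdash x:D$.
\item $\El{\Box}$. Suppose $S\rhd v:\Box A$ and $vR^Sw$. If $T,w:A\Vdash x:D$, then $\Box_l$ gives $T,v:\Box A\Vdash x:D$, whence $T\Vdash x:D$. Condition $\El{\bbox}$ is symmetric.
\item $\El{\forall}$. Suppose $S\rhd v:\forall X A$. If $T,v:A[C/X]\Vdash x:D$, then $\forall_l$ gives $T,v:\forall X A\Vdash x:D$, whence $T\Vdash x:D$.
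\end{itemize}

The witness conditions are the contrapositives of the right rules. With $w$ and $P$ fresh,
\[
\begin{array}{l@{\quad\implies\quad}l}
S\nVdash v:A\to B & S,v:A\nVdash v:B,\\
S\nVdash v:\Box A & S,vRw\nVdash w:A,\\
S\nVdash v:\bbox A & S,wRv\nVdash w:A,\\
S\nVdash v:\forall X A & S\nVdash v:A[P/X].
\end{array}
\]
The contexts on the right are states by \eqref{eq:state}, and $S,v:A\rhd v:A$.

Finally, in the classical case, suppose $S\nVdash v:A$. Then $\RR\stoup\Gamma\seqar\Delta,v:A$ is a state. Any state $T$ extending it already has $v:A$ on the right and is unprovable, so $T\nVdash v:A$. This is regularity.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:hauptsatz}]
Soundness, with cut, is Proposition~\ref{prop:lab-sound}. Conversely, suppose $\mathsf L\nvdash A$. The empty context $S$ then has $S\nVdash v:A$, and is a state by \eqref{eq:state}. By Proposition~\ref{prop:sequent} and Corollary~\ref{cor:counter}, $A$ is not valid in some predicate model, which can be taken to be relational in the classical case. The claims for $\mIKt$ follow, since cut-free $\lIKt$ proofs are cut-free $\mIKt$ proofs.
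\end{proof}

\begin{remark}[Arbitrary sequents]
The same argument eliminates cut from $\lIKt$ and $\lKt$ proofs of any sequent. Suppose $\RR\stoup\Gamma\seqar\Delta$ has no cut-free proof. Intuitionistically, apply Theorem~\ref{thm:model} and consider the state $\RR\stoup\Gamma\seqar\cdot$. Classically, the sequent is itself a state that rejects all of $\Delta$, so first run the chain of Lemma~\ref{lem:limit} from it. In both cases the atoms of $\RR$ hold, $\rhd$ holds of all of $\Gamma$, and $\Vdash$ holds of none of $\Delta$. Sending each label to itself therefore falsifies the sequent, which by Proposition~\ref{prop:lab-sound} has no proof at all.
\end{remark}

\section{Conclusions}

Main Theorems~\ref{main:axiomatic} and~\ref{main:hauptsatz} together identify the axiomatic, semantic and labelled presentations of each logic, and contain the three main theorems of \cite{BDMP26}. Impredicativity is dealt with once, in Theorem~\ref{thm:model}. Since contexts are finite, fresh labels and symbols are always available. The formula $t_v(G)$ is always computed at the label of the assertion being tested, so Lemma~\ref{lem:transport} is the only comparison between different labels that we need.

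One feature of the original argument is not reproduced. The simulation in \cite[Section~7]{BDMP26} transforms a labelled proof explicitly into an axiomatic one, whereas we obtain this implication through the semantics.

\end{document}
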